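\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Asymptotically sharp dual Cheeger inequalities]{Almost bipartite subgraphs and asymptotically sharp dual Cheeger inequalities of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
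We estimate the $k$th largest eigenvalue $\lambda_{N-k}$ of the normalized Laplace operator of a weighted graph in terms of the $k$-way dual Cheeger constant $\bar h_k$. We prove that
$1-\bar h_k\le(\sqrt{2/\pi}+o(1))\sqrt{(2-\lambda_{N-k})\log k}$
as $k\to\infty$, and that the constant $\sqrt{2/\pi}$ is optimal. The best factor known before was of order $k^3$. More precisely, the largest value of $1-\bar h_k$ among graphs with $2-\lambda_{N-k}\le\mu$ is $(1+o(1))\erf\sqrt{\frac12\mu\log k}$, uniformly in $0<\mu\le1$. The proof works for all signed graphs, so it also gives the asymptotically optimal constant in the ordinary higher-order Cheeger inequality, whose order of growth was recently found by Li. As an application, we use neighborhood graphs to obtain $k$ disjointly supported functions whose Rayleigh quotients exceed the $k$th eigenvalue by at most the optimal factor $O(\log k)$.
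\end{abstract}

\tableofcontents

\section{Introduction}

Isoperimetric inequalities explain small eigenvalues of a Laplace operator by bottlenecks of the space on which it acts. The prototype is Cheeger's estimate on a compact Riemannian manifold \cite{Cheeger}, which was carried over to graphs by Dodziuk \cite{Dodziuk}, Alon and Milman \cite{AM} and others; see \cite{Chung}. On a graph with $N$ vertices, the spectrum $0=\lambda_0\le\dots\le\lambda_{N-1}\le2$ of the normalized Laplace operator also has an upper end, and eigenvalues near that end come from almost bipartite subgraphs. Bauer and Jost \cite{BJ} made this quantitative. They introduced a dual Cheeger constant $\bar h$ and proved
\begin{equation}\label{BJ}
2\bar h\le\lambda_{N-1}\le1+\sqrt{1-(1-\bar h)^2}.
\end{equation}
Closely related estimates are due to Desai and Rao \cite{DR} and to Trevisan \cite{Trevisan}.

As a function of $\bar h$, the upper bound in \eqref{BJ} cannot be lowered (Example \ref{path}). However, it concerns a single eigenvalue. One expects $k$ eigenvalues near $2$ to force $k$ disjoint almost bipartite subgraphs, and the problem is to find the right analogue of \eqref{BJ}. Liu \cite{Liu} defined $k$-way dual Cheeger constants $\bar h_k$, with $\bar h_1=\bar h$, and showed that
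\begin{equation}\label{Liu}
1-\bar h_k\le Ck^3\sqrt{2-\lambda_{N-k}}.
\end{equation}
Atay and Liu \cite{AL} extended this to signed graphs. We know of no later improvement of the factor $k^3$.

More is known at the lower end of the spectrum. Answering a question of Miclo \cite{Miclo}, Lee, Oveis Gharan and Trevisan \cite{LOT} bounded the $k$-way Cheeger constant by $h_k\le Ck^2\sqrt{\lambda_{k-1}}$. They, and Louis, Raghavendra, Tetali and Vempala \cite{LRTV}, obtained a factor $C\sqrt{\log k}$ when only a fixed fraction of the $k$ sets is required. For exactly $k$ sets, polylogarithmic factors were found by Li and by Lau \cite{Lau}; see the account in \cite{Li}. In September 2026, Li \cite{Li} proved
\begin{equation}\label{Li}
h_k\le C\sqrt{\lambda_{k-1}\log(k+1)}
\end{equation}
with an unspecified absolute constant $C$. The order of growth in \eqref{Li} is optimal.

In this paper we find the asymptotically sharp inequality at both ends of the spectrum. Write $\mu=2-\lambda_{N-k}$. We prove in Section \ref{main} that every weighted graph satisfies
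\begin{equation}\label{intro}
1-\bar h_k\le\erf\sqrt{\tfrac12\mu\log k}+\omega_k\sqrt\mu,
\end{equation}
where $\erf$ is the Gaussian error function and $\omega_k=O((\log k)^{1/6}\log\log k)$ is explicit. In the form of \eqref{BJ}, this gives
\[
2\bar h_k\le\lambda_{N-k}\le2-\Big(\frac\pi2-o(1)\Big)\frac{(1-\bar h_k)^2}{\log k}.
\]
Neither the constant $\pi/2$ nor the error function in \eqref{intro} can be improved, as discretizations of Gaussian space show. The bound \eqref{intro} also holds for $h_k$, with $\mu=\lambda_{k-1}$, and thus sharpens \eqref{Li}.

The proof selects the $k$ subgraphs one at a time. Each of them minimizes its isoperimetric ratio plus a small penalty for the amount of eigenfunction mass that it carries. Such a minimizer either carries very little mass or satisfies a Poincar\'e inequality. In both cases it uses up only one of the $k$ dimensions that we have. The remaining dimensions live almost entirely on the unused vertices, where a Gaussian rounding finds the next candidate with no loss in the leading constant.

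In Section \ref{nbhd} we combine the result with the neighborhood graphs of \cite{BJ} to estimate Dirichlet eigenvalues of disjoint sets. Section \ref{comp} compares our estimates and methods with earlier ones, and Section \ref{ex} contains the extremal examples.

\section{The signed Laplace operator and some elementary facts}

Let $\Gamma$ be a finite graph with vertex set $V$, $|V|=N$, and symmetric weights $w_{ij}\ge0$. Loops are allowed, and $\Gamma$ need not be connected. We assume that $d_i=\sum_jw_{ij}>0$ for all $i$. We put
\[
\vol(A)=\sum_{i\in A}d_i,\qquad |E(A,B)|=\sum_{i\in A,\,j\in B}w_{ij},\qquad (u,v)=\sum_id_iu(i)v(i),
\]
and $\|u\|^2=(u,u)$. The normalized Laplace operator is $\Delta=I-P$, where $Pu(i)=d_i^{-1}\sum_jw_{ij}u(j)$. Its eigenvalues are $0=\lambda_0\le\dots\le\lambda_{N-1}\le2$. Logarithms are natural.

Following \cite{AL}, we treat both ends of the spectrum at once by giving signs to the edges.

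\begin{defi}
A \emph{signature} is a splitting $w_{ij}=w^+_{ij}+w^-_{ij}$ into symmetric nonnegative weights $w_{ij}^\sigma$, $\sigma=\pm1$. The \emph{signed Laplace operator} is $L=I-Q$, where
\[
Qu(i)=\frac1{d_i}\sum_j(w^+_{ij}-w^-_{ij})u(j).
\]
\end{defi}

The operator $L$ is selfadjoint, and
\[
\En(u):=(Lu,u)=\frac12\sum_{i,j,\sigma}w^\sigma_{ij}\big(u(i)-\sigma u(j)\big)^2\le2\|u\|^2 .
\]
We write $\En_S(u)$ for the same sum restricted to $i,j\in S$. The eigenvalues of $L$ are denoted by $0\le\mu_1\le\dots\le\mu_N\le2$. For the \emph{positive signature} $w^+=w$ we have $\mu_k=\lambda_{k-1}$. For the \emph{negative signature} $w^-=w$ we have $L=2I-\Delta$ and $\mu_k=2-\lambda_{N-k}$.

We need the classical Cheeger inequality in the following form. Let $a_{ij}\ge0$ be symmetric weights on $S\subseteq V$ with $\sum_{j\in S}a_{ij}\le d_i$, and put $a(A,B)=\sum_{i\in A,j\in B}a_{ij}$. Suppose that $c>0$ and $a(A,S\setminus A)\ge c\min\{\vol(A),\vol(S\setminus A)\}$ for all $A\subseteq S$. Then
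\begin{equation}\label{cheeger}
\sum_{i\in S}d_if(i)^2\le\frac2{c^2}\cdot\frac12\sum_{i,j\in S}a_{ij}\big(f(i)-f(j)\big)^2
\quad\text{if }\sum_{i\in S}d_if(i)=0 .
\end{equation}
This is the estimate $\lambda_1\ge h^2/2$, see \cite[Section 3]{BJ}, for the graph $(S,a)$ with loops added so that its degrees become $d_i$. For $|S|=1$ it is trivial.

Finally, the function $\erf y=\frac2{\sqrt\pi}\int_0^ye^{-x^2}dx$ is increasing and concave on $[0,\infty)$, with slope at most $2/\sqrt\pi$. In particular,
\begin{equation}\label{conc}
\erf(cy)\ge c\erf y\qquad(0\le c\le1,\ y\ge0).
\end{equation}

\section{The multi-way Cheeger constants, their duals and eigenvalue estimates}\label{main}

The $k$-way Cheeger constant \cite{Miclo,LOT} and its dual \cite{Liu} are
\[
h_k=\min\max_{1\le r\le k}\frac{|E(S_r,V\setminus S_r)|}{\vol(S_r)},\qquad
\bar h_k=\max\min_{1\le r\le k}\frac{2|E(S_r^+,S_r^-)|}{\vol(S_r)} .
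\]
Here $S_1,\dots,S_k$ range over disjoint nonempty subsets of $V$, and for $\bar h_k$ each $S_r$ is divided into two disjoint parts $S_r^\pm$. Both are special cases of the following constant from \cite{AL}.

\begin{defi}
A \emph{signed set} is a function $s:V\to\{0,1,-1\}$. The supports of signed sets $s,\tau$ are denoted by $S,T$. We put
\[
b(s)=\frac12\sum_{i,j,\sigma}w^\sigma_{ij}|s(i)-\sigma s(j)|,\qquad
\beta(s)=\frac{b(s)}{\vol(S)}\quad(s\ne0),
\]
and $\beta_k=\min\max_{1\le r\le k}\beta(s_r)$, where the minimum is taken over $k$ nonzero signed sets with disjoint supports.
\end{defi}

Given $s$, let $a_{ij}=w_{ij}^{s(i)s(j)}$ for $i,j\in S$. These are the weights of the edges whose sign agrees with $s$. Counting the contribution of each edge gives
\begin{equation}\label{ba}
b(s\one_A)=\vol(A)-a(A,A)\qquad(A\subseteq S).
\end{equation}
Hence $0\le\beta(s)\le1$, and $\beta_k=1-\bar h_k$ for the negative signature. For the positive signature, $b(s)\ge b(|s|)=|E(S,V\setminus S)|$, and so $\beta_k=h_k$.

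We prepare the main theorem by three lemmas. The first collects facts about a pair of correlated Gaussian variables.

\begin{lemma}\label{gauss}
Let $X,Y$ be jointly Gaussian standard normal variables with correlation $1-\delta$, where $0\le\delta\le2$. For $t\ge0$, put $p=\Prob(|X|>t)$ and $\kappa_t(\delta)=\Prob(Y\le t\mid X>t)$. Then
\begin{gather}
\erf\big(\tfrac12t\sqrt\delta\big)\le\kappa_t(\delta)\le K_t(\delta):=\erf\big(\tfrac12(t+1)\sqrt\delta\big)+\tfrac12\delta,\label{kappa}\\
\Prob(|X|>t,\ |Y|>t)\le p\big(p+(1-\delta)^2\big).\label{pair}
\end{gather}
\end{lemma}

\begin{proof}
For $\delta=0$ and $\delta=2$, \eqref{kappa} is clear. Otherwise put $r=\sqrt{\delta/(4-2\delta)}$, and let $\varphi$ be the standard normal density. Given $X=x$, the variable $Y$ has mean $(1-\delta)x$ and variance $\delta(2-\delta)$. By symmetry,
\[
-\frac d{dx}\Prob(X>x,\ Y>x)=2\varphi(x)\Prob(Y>x\mid X=x)=\varphi(x)\big(1-\erf(rx)\big).
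\]
Integration over $x>t$ yields
\[
\kappa_t(\delta)=\Ex[\erf(rX)\mid X>t].
\]
Since $r\ge\frac12\sqrt\delta$, the lower bound in \eqref{kappa} follows.

Given $X>t$, the density of $X-t$ is proportional to $e^{-ty}e^{-y^2/2}$ on $y>0$. As $e^{-ty}$ is nonincreasing in $y$, its mean is at most the mean for $t=0$, which is $\sqrt{2/\pi}<1$. Jensen's inequality therefore gives $\kappa_t(\delta)\le\erf((t+1)r)$. Put $c=\sqrt{1-\delta/2}$, so that $cr=\frac12\sqrt\delta$. By \eqref{conc}, $c\,\kappa_t(\delta)\le\erf(\frac12(t+1)\sqrt\delta)$. Moreover, $(1-c)\kappa_t(\delta)\le1-c^2=\delta/2$. Adding these two estimates proves the upper bound.

For \eqref{pair}, let $c_m$ be the coefficients of the indicator function of $\{|x|>t\}$ in the orthonormal Hermite basis. Then $c_0=p$, $\sum c_m^2=p$, and $c_m=0$ for odd $m$. By Mehler's formula, the probability in question is $\sum c_m^2(1-\delta)^m\le p^2+p(1-\delta)^2$.
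\end{proof}

For a space $H$ of functions on $V$ with orthonormal basis $u_1,\dots,u_n$, we define the measure
\[
\nu_H(A)=\sum_{i\in A}d_i\big(u_1(i)^2+\dots+u_n(i)^2\big).
\]
It does not depend on the basis, it has total mass $n$, and $\nu_{H'}\le\nu_H$ whenever $H'\subseteq H$. The second lemma writes $\nu_H$ as a combination of signed sets which, on average, have small boundary and bounded $\nu_H$-measure. It is a variant of the orthogonal separators of \cite{CMM}; see also \cite{RST,LRTV}.

\begin{lemma}\label{round}
Let $0<\mu\le1$ and $1\le n=\dim H\le k$, and suppose that $\En(u)\le\mu\|u\|^2$ for all $u\in H$. Put
\[
\Phi_0=\erf\sqrt{\tfrac12\mu\log k}+\tfrac52\sqrt\mu .
\]
Then there are numbers $\rho(\tau)\ge0$, indexed by the nonzero signed sets $\tau$, such that for every $A\subseteq V$
\begin{align}
\sum_\tau\rho(\tau)\vol(T\cap A)&=\nu_H(A),\label{r1}\\
\sum_\tau\rho(\tau)\vol(T\cap A)\,\nu_H(T)&\le2\nu_H(A),\label{r2}\\
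\sum_\tau\rho(\tau)\,b(\tau)&\le\Phi_0n.\label{r3}
\end{align}
\end{lemma}

\begin{proof}
Write $G(i)=(u_1(i),\dots,u_n(i))=g_ie_i$, where $g_i\ge0$ and $e_i\in\R^n$ is a unit vector. Then $\sum_id_ig_i^2=n$, and orthonormality means that
\begin{equation}\label{iso}
\sum_jd_jg_j^2\langle e,e_j\rangle^2=1\quad\text{for every unit vector }e\in\R^n .
\end{equation}
Take $t=\sqrt{2\log k}$, so that $p\le e^{-t^2/2}=1/k$ in Lemma \ref{gauss}. Let $\chi=\one_{(t,\infty)}-\one_{(-\infty,-t)}$, and let $\xi$ be a standard Gaussian vector in $\R^n$. For $\theta>0$ and $\tau\ne0$, define
\[
\tau_\theta(i)=\begin{cases}\chi(\langle\xi,e_i\rangle)&\text{if }g_i^2>\theta,\\0&\text{otherwise,}\end{cases}
\qquad\quad
\rho(\tau)=\frac1p\int_0^\infty\Prob(\tau_\theta=\tau)\,d\theta .
\]
We have $\sum_\tau\rho(\tau)|\tau(i)|=g_i^2$, which gives \eqref{r1}. By \eqref{pair},
\[
\sum_\tau\rho(\tau)|\tau(i)||\tau(j)|\le g_i^2\big(p+\langle e_i,e_j\rangle^2\big).
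\]
We multiply by $d_jg_j^2$ and sum over $j$. By \eqref{iso}, the result is
\[
\sum_\tau\rho(\tau)|\tau(i)|\,\nu_H(T)\le g_i^2(pn+1)\le2g_i^2,
\]
which gives \eqref{r2}.

For \eqref{r3}, put $\delta_{ij}^\sigma=1-\sigma\langle e_i,e_j\rangle$. The variables $X=\langle\xi,e_i\rangle$ and $Y=\sigma\langle\xi,e_j\rangle$ have correlation $1-\delta^\sigma_{ij}$, and by symmetry
\[
\Ex|\chi(X)-\chi(Y)|\le4\Prob(X>t\ge Y)=2p\,\kappa_t(\delta^\sigma_{ij}).
\]
Since $\chi$ is odd, splitting the integral at $\theta=\min\{g_i^2,g_j^2\}$ gives
\[
\sum_\tau\rho(\tau)|\tau(i)-\sigma\tau(j)|\le|g_i^2-g_j^2|+2\min\{g_i^2,g_j^2\}K_t(\delta_{ij}^\sigma).
\]
With $q_{ij}^\sigma=w_{ij}^\sigma\min\{g_i^2,g_j^2\}/n$, we obtain
\begin{equation}\label{two}
\sum_\tau\rho(\tau)b(\tau)\le\frac12\sum_{i,j}w_{ij}|g_i^2-g_j^2|+n\sum_{i,j,\sigma}q_{ij}^\sigma K_t(\delta_{ij}^\sigma).
\end{equation}
Now $|G(i)-\sigma G(j)|^2=(g_i-g_j)^2+2g_ig_j\delta^\sigma_{ij}$, and therefore
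\begin{equation}\label{energy}
\frac12\sum_{i,j}w_{ij}(g_i-g_j)^2+\sum_{i,j,\sigma}w_{ij}^\sigma g_ig_j\delta_{ij}^\sigma=\sum_{r=1}^n\En(u_r)\le\mu n .
\end{equation}
As $\frac12\sum w_{ij}(g_i+g_j)^2\le2n$, the Cauchy--Schwarz inequality bounds the first term in \eqref{two} by $n\sqrt{2\mu}$. For the second term, note that $\sum q^\sigma_{ij}\le1$, and that $\sum q^\sigma_{ij}\delta^\sigma_{ij}\le\mu$ by \eqref{energy}. The function $K_t$ is concave and increasing with $K_t(0)=0$. By Jensen's inequality, the second term is at most $nK_t(\mu)$. Finally,
\[
\sqrt{2\mu}+K_t(\mu)\le\erf\sqrt{\tfrac12\mu\log k}+\Big(\sqrt2+\frac1{\sqrt\pi}+\frac12\Big)\sqrt\mu\le\Phi_0 .\qedhere
\]
\end{proof}

The third lemma describes the minimizers of a penalized isoperimetric ratio. Its first part adapts to signed sets a boundary estimate used by Lau \cite[Lemma 7.18]{Lau} and Li \cite[Section 3]{Li}.

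\begin{lemma}\label{mini}
Let $\nu$ be a finite measure on $V$, let $\alpha,\eta>0$, and put $\psi(x)=\alpha\log(1+x/\eta)$. Suppose that $s$ minimizes
\[
J(s)=\beta(s)+\psi(\nu(S))
\]
among the nonzero signed sets supported in some set $R\subseteq V$.
\begin{itemize}
\item[(i)] Every signed set $\tau$ on $V$ satisfies
\[
b(\tau\one_{V\setminus S})\le b(\tau)+\beta(s)\vol(T\cap S).
\]
\item[(ii)] If $\nu(S)\ge\eta$, then every function $u$ with $(u,s)=0$ satisfies
\[
\|u\one_S\|^2\le\frac{32}{\alpha^2}\,\En_S(u).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $A\subseteq S$ and $B=S\setminus A$. The function $\psi$ is concave, so comparing $s$ with $s\one_A$ shows that
\begin{equation}\label{min}
b(s\one_A)\ge\big(\beta(s)+\psi'(\nu(S))\,\nu(B)\big)\vol(A).
\end{equation}
This is also true for $A=\emptyset$, and it holds with $A$ and $B$ exchanged.

(i) Take $A=T\cap S$. By \eqref{ba} and \eqref{min},
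\[
\vol(A)-a(A,A)-2a(A,B)=b(s)-b(s\one_B)\le\beta(s)\vol(A).
\]
Consequently,
\begin{equation}\label{leak}
|E(A,V\setminus S)|\le\vol(A)-a(A,A)-a(A,B)\le a(A,B)+\beta(s)\vol(A).
\end{equation}
We now replace $\tau$ by $\tau\one_{V\setminus S}$. The contribution to $b$ of the edges outside $S$ does not change. That of the edges inside $S$ drops from at least $|E(A,B)|\ge a(A,B)$ to $0$. For $i\in S$ and $j\notin S$ we have $|\tau(j)|\le|\tau(i)-\sigma\tau(j)|+|\tau(i)|$, so the contribution of the edges leaving $S$ grows by at most $|E(A,V\setminus S)|$. The claim follows from \eqref{leak}.

(ii) By \eqref{ba} and \eqref{min}, every $A\subseteq S$ satisfies
\begin{align*}
2a(A,B)&=b(s\one_A)+b(s\one_B)-b(s)\\
&\ge\frac{\alpha}{\eta+\nu(S)}\big(\nu(B)\vol(A)+\nu(A)\vol(B)\big)
\ge\frac\alpha2\min\{\vol(A),\vol(B)\}.
\end{align*}
We apply \eqref{cheeger} with $c=\alpha/4$ to $f=su$. For $i,j\in S$ and $\sigma=s(i)s(j)$ we have $a_{ij}(f(i)-f(j))^2=w_{ij}^\sigma(u(i)-\sigma u(j))^2$, so the claim follows.
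\end{proof}

We can now prove the main result. Put
\[
\omega_k=(\log ek)^{1/6}\,\big(97+11\log\log ek\big),\qquad
C_k=\sqrt{\tfrac2\pi\log k}+\omega_k .
\]
Then $C_k=(1+o(1))\sqrt{(2/\pi)\log k}$ as $k\to\infty$, and $C_k\le100\sqrt{\log ek}$ for all $k\ge1$.

\begin{theo}\label{thm}
For every signed graph and every $1\le k\le N$,
\begin{equation}\label{maineq}
\frac{\mu_k}2\le\beta_k\le\erf\sqrt{\tfrac12\mu_k\log k}+\omega_k\sqrt{\mu_k}\le C_k\sqrt{\mu_k}.
\end{equation}
\end{theo}

\begin{proof}
The first inequality is known \cite{Liu,AL}, and we recall the argument. Let $s_1,\dots,s_k$ realize $\beta_k$, and let $f=\sum c_rs_r$. The numbers $x_r=|s_r(i)-\sigma s_r(j)|$ have sum at most $2$, so $(f(i)-\sigma f(j))^2\le2\sum c_r^2x_r$. Hence $\En(f)\le2\beta_k\|f\|^2$, and the min-max principle applies. The last inequality follows from $\erf y\le2y/\sqrt\pi$.

The middle inequality is trivial for $\mu_k>1$, since $\beta_k\le1$. By continuity, it suffices to prove it with $\mu_k$ replaced by any $\mu\in(0,1]$ with $\mu\ge\mu_k$. Fix $0<\eta<1/4$, to be chosen at the end. With $\Phi_0$ and $\psi$ as in Lemmas \ref{round} and \ref{mini}, put
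\[
\alpha=\sqrt{32\mu/\eta},\qquad\Phi=\frac{\Phi_0+\psi(2)}{1-4\eta}.
\]
Let $H_0$ be the span of $k$ orthonormal eigenfunctions for $\mu_1,\dots,\mu_k$. We construct nonzero signed sets $s_1,\dots,s_k$ with disjoint supports, together with spaces $H_0\supseteq H_1\supseteq\dots\supseteq H_k$. Each $s_r$ will satisfy $\beta(s_r)\le\Phi$ and the conclusion of Lemma \ref{mini}(i), and will be of one of two types:
\begin{itemize}
\item \emph{light}: $\nu_{H_{r-1}}(S_r)<\eta$, and $H_r=H_{r-1}$;
\item \emph{heavy}: the inequality of Lemma \ref{mini}(ii) holds for all $u$ with $(u,s_r)=0$, and $H_r=\{u\in H_{r-1}:(u,s_r)=0\}$.
\end{itemize}
Suppose that $s_1,\dots,s_m$ have been found, where $0\le m<k$. Put $H=H_m$, $n=\dim H$, $\nu=\nu_H$, $U=S_1\cup\dots\cup S_m$ and $R=V\setminus U$.

We first show that $\nu$ is concentrated on $R$. If $m'$ of the sets are light, then
\[
n\ge k-(m-m')>m' .
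\]
Since $\nu\le\nu_{H_{r-1}}$ for $r\le m$, the light sets have total $\nu$-measure at most $\eta m'\le\eta n$. Every $u\in H$ is orthogonal to all heavy $s_r$. As the supports are disjoint,
\[
\sum_{s_r\text{ heavy}}\|u\one_{S_r}\|^2\le\frac{32}{\alpha^2}\En(u)\le\eta\|u\|^2 .
\]
Summing over an orthonormal basis of $H$, we see that the heavy sets also have total $\nu$-measure at most $\eta n$. Thus
\begin{equation}\label{mass}
\nu(U)\le2\eta n,\qquad\nu(R)\ge(1-2\eta)n>0 .
\end{equation}

In particular $R\ne\emptyset$. Let $s_{m+1}$ minimize $J(s)=\beta(s)+\psi(\nu(S))$ among the nonzero signed sets supported in $R$, and let $J^*$ be the minimum. Let $\tau$ be any signed set. Applying Lemma \ref{mini}(i) for $s_1,\dots,s_m$ in turn gives $b(\tau\one_R)\le b(\tau)+\Phi\vol(T\cap U)$. Comparison of $s_{m+1}$ with $\tau\one_R$ then yields
\[
J^*\vol(T\cap R)\le b(\tau)+\Phi\vol(T\cap U)+\vol(T\cap R)\,\psi(\nu(T)),
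\]
which is also true when $T\cap R=\emptyset$. We multiply by the weights $\rho(\tau)$ that Lemma \ref{round} provides for $H$, and sum over $\tau$. By \eqref{r1}, \eqref{r2} and Jensen's inequality, the last term contributes at most $\psi(2)\nu(R)\le\psi(2)n$. Using \eqref{r1}, \eqref{r3} and \eqref{mass} for the other terms, we get
\[
J^*\nu(R)\le\big(\Phi_0+2\eta\Phi+\psi(2)\big)n=(1-2\eta)\Phi n\le\Phi\,\nu(R).
\]
Hence $\beta(s_{m+1})\le J^*\le\Phi$. We declare $s_{m+1}$ light if $\nu(S_{m+1})<\eta$ and heavy otherwise, and define $H_{m+1}$ accordingly. By Lemma \ref{mini}, it has all the required properties. This completes the induction and shows that $\beta_k\le\Phi$.

It remains to choose $\eta$. Put $z=\log ek\ge1$ and $\eta=z^{-1/3}/8$. Then
\[
\frac1{1-4\eta}\le1+z^{-1/3}\le2,\qquad
\psi(2)\le16z^{1/6}\big(\log17+\tfrac13\log z\big)\sqrt\mu .
\]
The number $F=\erf\sqrt{\frac12\mu\log k}$ is at most $0.8\sqrt{\mu z}$. Therefore
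\[
\Phi\le F+\Big(0.8z^{1/6}+5+32z^{1/6}\big(\log17+\tfrac13\log z\big)\Big)\sqrt\mu\le F+\omega_k\sqrt\mu .\qedhere
\]
\end{proof}

The negative and the positive signature give the following two statements.

\begin{coro}\label{dual}
For every weighted graph and $1\le k\le N$, inequality \eqref{intro} holds, and
\[
2\bar h_k\le\lambda_{N-k}\le2-\frac{(1-\bar h_k)^2}{C_k^2}.
\]
\end{coro}

\begin{coro}\label{primal}
For every weighted graph and $1\le k\le N$,
\[
h_k\le\erf\sqrt{\tfrac12\lambda_{k-1}\log k}+\omega_k\sqrt{\lambda_{k-1}}\le C_k\sqrt{\lambda_{k-1}} .
\]
\end{coro}

\section{Neighborhood graphs and Dirichlet eigenvalues}\label{nbhd}

The neighborhood graph $\Gamma[l]$ of \cite{BJ} has the weights $w_{ij}[l]=d_iP^l(i,j)$ and the same degrees as $\Gamma$. Since $|Q^l(i,j)|\le P^l(i,j)$, a signature of $\Gamma$ induces the signature
\[
w_{ij}^\pm[l]=\tfrac12d_i\big(P^l(i,j)\pm Q^l(i,j)\big)
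\]
of $\Gamma[l]$. Its signed Laplace operator is $I-Q^l$. We mark quantities of $\Gamma[l]$ by $[l]$, and we only use odd $l$. Then the positive and the negative signature are preserved, and
\begin{equation}\label{mul}
\mu_k[l]=1-(1-\mu_k)^l\le l\mu_k .
\end{equation}
Theorem \ref{thm} for $\Gamma[l]$ thus gives a version for all eigenvalues of the neighborhood graph estimate that \cite{BJ} proves for $\lambda_{N-1}$.

\begin{coro}
For odd $l$ and $1\le k\le N$,
\[
\lambda_{N-k}\le1+\Big(1-\frac{(1-\bar h_k[l])^2}{C_k^2}\Big)^{1/l}.
\]
\end{coro}

Neighborhood graphs also lead from sets to functions. Let
\[
\Lambda_k=\min\max_{1\le r\le k}\frac{\En(f_r)}{\|f_r\|^2},
\]
where the minimum is taken over $k$ nonzero functions with disjoint supports. Equivalently, $\Lambda_k$ is the least number such that $k$ disjoint sets have first Dirichlet eigenvalue at most $\Lambda_k$. It is known that $\mu_k\le2\Lambda_k$; see \cite{AL}. For the positive signature, the comparison of $\Lambda_k$ with $\mu_k$ goes back to Miclo \cite{Miclo}. The bound $\Lambda_k\le Ck^6\mu_k$ is proved in \cite{LOT}, and it was improved in earlier work of Li described in \cite{Li}.

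\begin{theo}\label{dir}
There is an absolute constant $C$ such that every signed graph satisfies $\Lambda_k\le C\mu_k\log ek$ for $1\le k\le N$.
\end{theo}

\begin{proof}
Every signed set satisfies $\En(s)\le2b(s)$. If $\mu_k=0$, then $\beta_k=0$ and hence $\Lambda_k=0$. Otherwise put $x=(6400^2\mu_k\log ek)^{-1}$. We show that $\Lambda_k\le24/x$. This is clear if $x<1$, since $\Lambda_k\le2$.

If $x\ge1$, choose an odd $l$ with $x/3\le l\le x$. By \eqref{mul} and Theorem \ref{thm},
\[
\beta_k[l]\le100\sqrt{l\mu_k\log ek}\le\tfrac1{64}.
\]
So there are nonzero signed sets $s_1,\dots,s_k$ with disjoint supports and
\[
((I-Q^l)s_r,s_r)\le\tfrac1{32}\|s_r\|^2 .
\]
Let $m(y)=\frac12y^l(1+y)$ and $u_r=m(Q)s_r$. For $-1\le y\le1$ we have
\begin{equation}\label{mult}
(1-m(y))^2\le2(1-y^l),\qquad(1-y)\,m(y)^2\le\tfrac12y^{2l}(1-y^2)\le\frac1{2l}.
\end{equation}
The first inequality holds because $y^{2l}\le m(y)\le1$ for $y\ge0$, while $-\frac18\le m(y)\le0$ and $y^l\le0$ for $y\le0$. By \eqref{mult} and the spectral theorem,
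\[
\|u_r-s_r\|\le\tfrac14\|s_r\|,\qquad\En(u_r)\le\frac1{2l}\|s_r\|^2 .
\]
Put $f_r=\sgn(u_r)\max\{|u_r|-\frac12,0\}$. Pointwise,
\[
\sum_r|u_r|\le\tfrac12(P^l+P^{l+1})\sum_r|s_r|\le1,
\]
so the $f_r$ have disjoint supports. The truncation that we applied is odd and $1$-Lipschitz, and it sends $s_r$ to $s_r/2$. Hence $\En(f_r)\le\En(u_r)$ and $\|f_r\|\ge\frac12\|s_r\|-\|u_r-s_r\|\ge\frac14\|s_r\|$. It follows that $\En(f_r)/\|f_r\|^2\le8/l\le24/x$.
\end{proof}

\begin{rem}
Smoothing by the random walk followed by truncation is a familiar device for a single set \cite{ABS,RS}. Here we use that truncation at height $\frac12$ keeps all $k$ supports disjoint. For the positive signature, \eqref{Li} could replace Theorem \ref{thm} in this proof.
\end{rem}

\section{Comparison with earlier estimates and methods}\label{comp}

Corollary \ref{dual} replaces the factor $Ck^3$ in \eqref{Liu} by $(\sqrt{2/\pi}+o(1))\sqrt{\log k}$. Theorem \ref{thm} does the same for the signed inequality of \cite{AL}. Applying \eqref{Li} to the bipartite double cover of $\Gamma$ does not directly give even the order of growth. The sets found in the cover may have overlapping projections, and may contain both copies of a vertex.

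Corollary \ref{primal} improves \eqref{Li} in two ways. It gives the optimal leading constant, and it remains informative in a larger range. The bound \eqref{Li} is trivial once $\lambda_{k-1}\log(k+1)\ge C^{-2}$. In contrast, if $\lambda_{k-1}\le c/\log k$ for any fixed $c>0$, then Corollary \ref{primal} gives $h_k\le\erf\sqrt{c/2}+o(1)$, which stays below $1$.

Several ingredients of our proof have predecessors. That a set which cannot be split cheaply is an expander underlies the decomposition in \cite{OT}. Li \cite{Li} works with one fixed threshold and a decreasing sequence of subspaces, and ends with a dimension count that combines local eigenvalues with a trace bound. That proof takes $O(\log k)$ rounds of random ball partitions and minimum cuts, and joins the rounds by a maximal inequality. The new ingredient here is the penalty $\psi(\nu(S))$. It allows us to select one set at a time and to count it immediately. The main term is then paid only once, in Lemma \ref{round}, where it can be computed exactly.

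We have not optimized the numerical constants, and we do not know whether $\omega_k$ can be replaced by a bounded sequence. For $k=1$, the estimate \eqref{BJ} is better than \eqref{maineq}.

\section{Two examples}\label{ex}

We first check that the upper bound in \eqref{BJ} is best possible.

\begin{example}\label{path}
Let $q>1$ and $c=(q-1)/(q+1)$. Consider the path on $\{0,\dots,n\}$, $n\ge3$, with $w_{i,i+1}=q^i$ and a loop at $n$ so heavy that $w_{nn}\ge c\vol(V)$. We use the negative signature. If $n\in S$, the loop gives $\beta(s)\ge c$. If $n\notin S$, then summing $\sum_jw_{ij}(j-i)\ge cd_i$ over $i\in S$ gives $|E(S,V\setminus S)|\ge c\vol(S)$, and again $\beta(s)\ge c$. Thus $1-\bar h\ge c$. The test function equal to $(-1)^iq^{-i/2}$ for $0<i<n$, and to $0$ at both ends, shows that
\[
\lambda_{N-1}\ge1+\frac{n-2}{n-1}\sqrt{1-c^2}.
\]
Together with \eqref{BJ}, this gives $1-\bar h\to c$ and $\lambda_{N-1}\to1+\sqrt{1-c^2}$ as $n\to\infty$.
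\end{example}

For large $k$ the extremal graphs come from Gaussian space. They are analogues of the noisy hypercubes of \cite[Section 4.4]{LOT}. Let $\gamma$ be the standard Gaussian measure on $\R^k$. For $0<\delta<1$, let $X,Y$ be jointly Gaussian vectors with law $\gamma$ and cross-covariance $(1-\delta)I$. Put $M(A,B)=\Prob(X\in A,\ Y\in B)$. Borell's theorem \cite{Borell} says that half-spaces maximize $M(A,A)$ among all sets of given measure. That is,
\begin{equation}\label{borell}
M(A,A)\le\gamma(A)\big(1-\kappa_t(\delta)\big)\quad\text{if }\gamma(A)=\Prob(X_1>t).
\end{equation}
For $k\ge2$, define $t_k\ge0$ by $\Prob(X_1>t_k)=1/k$. Then $t_k/\sqrt{2\log k}\to1$.

\begin{prop}\label{lower}
Let $k\ge2$ and $0<\delta<\mu\le1$. For each of the positive and the negative signature, there is a connected weighted graph with $\mu_k\le\mu$ and $\beta_k\ge\erf(\frac12t_k\sqrt\delta)$.
\end{prop}

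\begin{proof}
Let $\sigma$ be the chosen sign. As vertices we take the cells of a finite partition of $\R^k$ into sets of positive measure, with the weights $w_{AB}=\Prob(X\in A,\ \sigma Y\in B)$. These are symmetric and positive, and $d_A=\gamma(A)$. Functions on the graph are step functions on $\R^k$, and
\[
\En(u)=\|u\|^2-\sigma\Ex[u(X)u(\sigma Y)].
\]
The right-hand side is a continuous quadratic form on $L^2(\gamma)$, and it equals $\delta\|u\|^2$ for linear $u$. If the partition is fine enough, the conditional expectations of the linear functions therefore form a $k$-dimensional space on which $\En(u)\le\mu\|u\|^2$. Hence $\mu_k\le\mu$.

Among $k$ nonzero signed sets with disjoint supports, some $s$ has $\gamma(S)\le1/k$. Let $S_\pm\subseteq\R^k$ be the sets where $s=\pm1$. The form $M$ is positive semidefinite, so $2M(A,B)\le M(A,A)+M(B,B)$. Also $M(-A,-A)=M(A,A)$. Thus
\[
a(S,S)=M(S_+,\sigma S_\sigma)+M(S_-,\sigma S_{-\sigma})\le M(S_+,S_+)+M(S_-,S_-).
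\]
Both sets $S_\pm$ have measure at most $1/k$. By \eqref{borell} and \eqref{kappa}, the right-hand side is at most $\gamma(S)(1-\erf(\frac12t_k\sqrt\delta))$. Now \eqref{ba} gives $\beta(s)\ge\erf(\frac12t_k\sqrt\delta)$.
\end{proof}

\begin{theo}\label{sharp}
Let $B_k(\mu)$ be the supremum of $1-\bar h_k$ over all weighted graphs with $N\ge k$ and $\lambda_{N-k}\ge2-\mu$. Then
\[
\lim_{k\to\infty}\frac{B_k(\mu)}{\erf\sqrt{\frac12\mu\log k}}=1\qquad\text{uniformly in }0<\mu\le1 .
\]
For $k\ge2$, the least constant $C_k^*$ such that $1-\bar h_k\le C_k^*\sqrt{2-\lambda_{N-k}}$ for all weighted graphs satisfies $t_k/\sqrt\pi\le C_k^*\le C_k$. In particular,
\[
C_k^*=(1+o(1))\sqrt{\tfrac2\pi\log k}.
\]
The same statements hold with $h_k$ and $\lambda_{k-1}$ in place of $1-\bar h_k$ and $2-\lambda_{N-k}$.
\end{theo}

\begin{proof}
Put $y=\sqrt{\frac12\mu\log k}$. Letting $\delta\uparrow\mu$ in Proposition \ref{lower} and using \eqref{conc}, we get
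\[
B_k(\mu)\ge\erf\big(\tfrac12t_k\sqrt\mu\big)\ge\frac{t_k}{\sqrt{2\log k}}\erf y .
\]
On the other hand, Theorem \ref{thm} gives $B_k(\mu)\le\min\{1,\erf y+\varepsilon_ky\}$, where $\varepsilon_k=\omega_k\sqrt{2/\log k}\to0$. Let $y_k=\varepsilon_k^{-1/2}$. For $y\ge y_k$ we have $B_k(\mu)/\erf y\le1/\erf y_k$. For $y\le y_k$, \eqref{conc} gives $B_k(\mu)/\erf y\le1+\sqrt{\varepsilon_k}/\erf y_k$. Both bounds tend to $1$ and do not depend on $\mu$.

The upper bound for $C_k^*$ is Theorem \ref{thm}. The lower bound follows from $C_k^*\sqrt\mu\ge\erf(\frac12t_k\sqrt\mu)$ as $\mu\to0$. The proof for the positive signature is the same.
\end{proof}

\begin{rem}
For the positive and the negative signature, the level set argument of \cite[Section 3]{BJ} gives $\beta_k\le\sqrt{2\Lambda_k}$. By Theorem \ref{sharp}, the factor $\log ek$ in Theorem \ref{dir} is therefore optimal up to an absolute constant.
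\end{rem}

\begin{thebibliography}{99}

\bibitem{AM} N. Alon and V. D. Milman, \emph{$\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators}, J. Combin. Theory Ser. B 38 (1985), 73--88.

\bibitem{ABS} S. Arora, B. Barak and D. Steurer, \emph{Subexponential algorithms for unique games and related problems}, Proc. FOCS 2010.

\bibitem{AL} F. M. Atay and S. Liu, \emph{Cheeger constants, structural balance, and spectral clustering analysis for signed graphs}, Discrete Math. 343 (2020); arXiv:1411.3530.

\bibitem{BJ} F. Bauer and J. Jost, \emph{Bipartite and neighborhood graphs and the spectrum of the normalized graph Laplace operator}, Comm. Anal. Geom. 21 (2013), 787--845; arXiv:0910.3118.

\bibitem{Borell} C. Borell, \emph{Geometric bounds on the Ornstein--Uhlenbeck velocity process}, Z. Wahrsch. Verw. Gebiete 70 (1985), 1--13.

\bibitem{Cheeger} J. Cheeger, \emph{A lower bound for the smallest eigenvalue of the Laplacian}, in: Problems in Analysis, Princeton Univ. Press, 1970, 195--199.

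\bibitem{CMM} E. Chlamtac, K. Makarychev and Y. Makarychev, \emph{How to play unique games using embeddings}, Proc. FOCS 2006.

\bibitem{Chung} F. R. K. Chung, \emph{Spectral Graph Theory}, CBMS Regional Conf. Ser. Math. 92, Amer. Math. Soc., 1997.

\bibitem{DR} M. Desai and V. Rao, \emph{A characterization of the smallest eigenvalue of a graph}, J. Graph Theory 18 (1994), 181--194.

\bibitem{Dodziuk} J. Dodziuk, \emph{Difference equations, isoperimetric inequality and transience of certain random walks}, Trans. Amer. Math. Soc. 284 (1984), 787--794.

\bibitem{Lau} L. C. Lau, book manuscript, Theorem 7.17 and Lemma 7.18, as quoted in \cite{Li}.

\bibitem{LOT} J. R. Lee, S. Oveis Gharan and L. Trevisan, \emph{Multiway spectral partitioning and higher-order Cheeger inequalities}, J. ACM 61 (2014), Art. 37; arXiv:1111.1055.

\bibitem{Li} Y. Li, \emph{A sharp higher-order Cheeger inequality}, arXiv:2609.35369 (2026).

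\bibitem{Liu} S. Liu, \emph{Multi-way dual Cheeger constants and spectral bounds of graphs}, Adv. Math. 268 (2015), 306--338; arXiv:1401.3147.

\bibitem{LRTV} A. Louis, P. Raghavendra, P. Tetali and S. Vempala, \emph{Many sparse cuts via higher eigenvalues}, Proc. STOC 2012.

\bibitem{Miclo} L. Miclo, \emph{On eigenfunctions of Markov processes on trees}, Probab. Theory Related Fields 142 (2008), 561--594.

\bibitem{OT} S. Oveis Gharan and L. Trevisan, \emph{Partitioning into expanders}, Proc. SODA 2014.

\bibitem{RS} P. Raghavendra and T. Schramm, \emph{Gap amplification for small-set expansion via random walks}, arXiv:1310.1493.

\bibitem{RST} P. Raghavendra, D. Steurer and P. Tetali, \emph{Approximations for the isoperimetric and spectral profile of graphs and related parameters}, Proc. STOC 2010.

\bibitem{Trevisan} L. Trevisan, \emph{Max cut and the smallest eigenvalue}, SIAM J. Comput. 41 (2012), 1769--1786.

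\end{thebibliography}

\end{document}
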